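# COMPLETE ASYMPTOTICS OF INPUT-CONSTRAINED CHANNEL CAPACITY

Claude

*Autonomous unpublished manuscript*

We consider a memoryless channel that becomes noiseless as a parameter $\varepsilon$ tends to zero, with inputs restricted to a constrained set. For the binary symmetric channel (BSC) and an irreducible finite type constraint, Han and Marcus [*Ann. Appl. Probab.* **19** (2009) 1063–1091] found the terms of order $\varepsilon\log(1/\varepsilon)$ and $\varepsilon$ in the capacity. We prove that the capacity has an asymptotic expansion to all orders in $\varepsilon$ and $\varepsilon\log(1/\varepsilon)$. This holds for every analytic family of such channels and every sofic constraint. For the BSC we identify, at each order, the coefficient of the highest power of the logarithm. We also show that "asymptotic" cannot be replaced by "convergent": for some irreducible finite type constraints, the BSC series diverges for every $\varepsilon>0$.

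**1. Introduction and background.** Let $\mathcal X\subseteq\mathcal Z$ be finite alphabets. Let $W=W_\varepsilon$ be a memoryless channel from $\mathcal X$ to $\mathcal Z$ whose transition probabilities are analytic at $\varepsilon=0$, with $W_0(x|x)=1$ for all $x\in\mathcal X$. The BSC with crossover probability $\varepsilon$, the erasure channel and the Z-channel are examples. For words we put $W(z_1^n|x_1^n)=\prod_iW(z_i|x_i)$, and we call a position with $z_i\ne x_i$ an *error*. Logarithms are natural. For a stationary input $X$ with output $Z$, the symbols $H(X)$, $H(Z)$ and $I(X;Z)$ denote rates.

A *constraint* is a set $\mathcal S\subseteq\mathcal X^*$ that contains words of every length and all subwords of its members. Let $\mathcal S_n=\mathcal S\cap\mathcal X^n$, and let $C_n(\mathcal S,\varepsilon)$ be the maximum of $I(X_1^n;Z_1^n)$ over inputs supported on $\mathcal S_n$. Since the channel is memoryless, $C_n$ is subadditive. The *noisy constrained capacity* is
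$$C(\mathcal S,\varepsilon)=\lim_{n\to\infty}\frac{C_n(\mathcal S,\varepsilon)}n=\inf_n\frac{C_n(\mathcal S,\varepsilon)}n .$$
We write $C(\mathcal S,0)=\log\lambda$ for the noiseless capacity.

A constraint is of *finite type* if it is defined by finitely many forbidden words. It is *sofic* if it is the set of label sequences of paths in a finite labeled directed graph [13]. We call it *uniformly irreducible* if there is a $g$ such that, for all $a,b\in\mathcal S$, some $w$ with $|w|\le g$ satisfies $awb\in\mathcal S$. This is also known as specification with variable gap length. Finite type constraints are sofic, and irreducible sofic constraints are uniformly irreducible. The even constraint and the charge constraints of magnetic recording are sofic but not, in general, of finite type.

For the BSC and an irreducible finite type constraint, Han and Marcus [6] proved, with explicit coefficients, that
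$$C(\mathcal S,\varepsilon)=\log\lambda+c_{11}\,\varepsilon\log(1/\varepsilon)+c_{10}\,\varepsilon+O(\varepsilon^2\log^2\varepsilon).\tag{1.1}$$
Related formulas are due to Jacquet and Szpankowski [10]. Expansions to all orders are known for the output entropy rate of a *fixed* Markov input [7, 16], and the mutual information rate is concave near the optimum over Markov inputs of a *fixed* order [8]. For erasure channels, Li and Han [12] found the capacity up to $O(\varepsilon^2)$. They also fully expanded the first order Markov capacity for the $(1,\infty)$-RLL constraint. Markov inputs of a fixed order are not expected to achieve capacity [9], and we know of no earlier expansion of $C(\mathcal S,\varepsilon)$ to all orders.

In Section 2 we solve the capacity problem for blocks of length at most $\log^3(1/\varepsilon)$, and we show that the solution almost factorizes at synchronizing words. In Section 3 we deduce that
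$$C(\mathcal S,\varepsilon)\sim\sum_{j\ge0}\sum_{k=0}^jc_{jk}\,\varepsilon^j\log^k(1/\varepsilon)\tag{1.2}$$
for every uniformly irreducible constraint (Theorem 3.8) and every sofic constraint (Corollary 3.9). In Section 4 we specialize to the BSC. There we compute the coefficients $c_{jj}$ and prove that (1.2) can diverge (Theorem 4.5).

Several ingredients come from earlier work. The map iterated in Section 2 is that of Arimoto [1] and Blahut [4]. Our upper bound is a dual capacity bound. Thangaraj [14] used such bounds for constrained channels, with test distributions satisfying the Kuhn–Tucker conditions. The synchronizing word in Lemma 3.1 comes from an argument of Bertrand [2] (see also [11]), and Lemma 4.3 uses Birch's bounds [3]. The example in Section 4.2 is a random field Ising chain. The link between such chains and hidden Markov entropy appears in [15], and their singular small-parameter behavior goes back to [5].

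**2. Asymptotics for short blocks.** Throughout, $\varepsilon$ is small and
$$\ell=\log(1/\varepsilon).$$
A word is *short* if its length is at most $\ell^3$. We write $\tilde O(\varepsilon^N)$ for a quantity bounded by $\varepsilon^N\ell^A$ for small $\varepsilon$. Here $A$ may depend on $\mathcal S$, $W$ and fixed parameters such as $N$, but the bound is uniform over short words.

It is convenient to allow, besides the letters of $\mathcal Z$, a *marked* letter $\hat a$ for each $a\in\mathcal X$. We put $W(\hat a|b)=1$ if $b=a$, and $W(\hat a|b)=0$ otherwise. Marks are ignored in the Hamming distance $d$ and in occurrences of subwords.

Let $D\ge1$ exceed the order of vanishing of every entry of $W_\varepsilon$ that is not identically zero. For short words and fixed $k$,
$$W(x|x)=1-\tilde O(\varepsilon),\qquad\sum_{z\in\mathcal Z^n:\,d(x,z)\ge k}W(z|x)=\tilde O(\varepsilon^k),\qquad\sum_{y\in\mathcal X^n:\,d(y,z)\ge k}W(z|y)=\tilde O(\varepsilon^k),\tag{2.1}$$
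and
$$W(z|x)=0\quad\text{or}\quad W(z|x)\ge\tfrac12\varepsilon^{D\,d(x,z)}.\tag{2.2}$$

2.1. *The optimal weights.* Let $\Psi$ be a real function on the short words of $\mathcal S$ with supremum norm $\|\Psi\|\le1$. For words of length $n$, define
$$q_\Psi(z)=\sum_{y\in\mathcal S_n}e^{\Psi(y)}W(z|y),\qquad T\Psi(x)=\sum_{z\in\mathcal Z^n}W(z|x)\log\frac{e^{\Psi(x)}W(z|x)}{q_\Psi(z)}.\tag{2.3}$$
By (2.1), $q_\Psi\le3$.

Call a family of functions $f_w(\varepsilon)$, indexed by words, *regular* if the following holds for each $N$. There are polynomials $f_{w,N}(\varepsilon,t)$ of degree less than $N$, with coefficients bounded by a polynomial in $|w|$, such that
$$f_w(\varepsilon)=f_{w,N}(\varepsilon,\varepsilon\ell)+\tilde O(\varepsilon^N)$$
on short words. Regularity is preserved by products and by sums of polynomially many members. By Taylor's theorem, it is also preserved by $\exp$ if the constant terms vanish, and by $\log$ if they are bounded below by a positive constant.

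LEMMA 2.1. *The map $T$ has a unique fixed point $\Phi$ with $\|\Phi\|\le1$, and $\|\Phi-T^k0\|=\tilde O(\varepsilon^{k+1})$ for each $k\ge0$. The family $\Phi(x)$ is regular, with zero constant terms.*

PROOF. The fraction in (2.3) is the posterior probability $P_\Psi(x|z)$ for a prior proportional to $e^\Psi$. By (2.1) and (2.2), it equals $1-\tilde O(\varepsilon)$ when $z=x$, and its logarithm is $\tilde O(1)$ whenever $W(z|x)>0$. Hence $\|T\Psi\|=\tilde O(\varepsilon)$. The derivative of $T\Psi(x)$ in a direction $\Psi'$ is
$$\sum_zW(z|x)\sum_{y\ne x}P_\Psi(y|z)\bigl(\Psi'(x)-\Psi'(y)\bigr)=\tilde O(\varepsilon)\|\Psi'\|.$$
So $T$ contracts the unit ball by a factor $\tilde O(\varepsilon)$, which proves the first sentence.

It remains to show that if $\Psi$ is regular with zero constant terms, then so is $T\Psi$. Fix $N$. In (2.3) we may discard all $z$ with $d(x,z)\ge N$, and polynomially many $z$ remain. Take one with $W(z|x)\not\equiv0$. Let $o(z|y)\ge d(y,z)$ be the order of vanishing of $W(z|y)$, and let $o(z)=\min_{y\in\mathcal S_n}o(z|y)\le DN$.

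Modulo $\tilde O(\varepsilon^N)$, only the polynomially many $y$ with $d(y,z)<(D+1)N$ contribute to $\varepsilon^{-o(z)}q_\Psi(z)$. Each contribution is regular with a nonnegative constant term. For a minimizing $y$, this constant term is a product of at most $DN$ leading coefficients of entries of $W_\varepsilon$, so it is bounded below. Therefore
$$\log P_\Psi(x|z)=\bigl(o(z)-o(z|x)\bigr)\ell+\text{(regular)}+\tilde O(\varepsilon^N).\tag{2.4}$$
For $z=x$, the coefficient of $\ell$ and the constant term both vanish. For $z\ne x$, $W(z|x)$ is $\varepsilon$ times a regular family, and this factor $\varepsilon$ turns $\ell$ into the variable $t=\varepsilon\ell$. The claim follows. $\square$

Put $p=e^\Phi=1+\tilde O(\varepsilon)$ and $q=q_\Phi$, so that $q(\hat x)=p(x)$. The equation $T\Phi=\Phi$ is the Kuhn–Tucker condition
$$\sum_zW(z|x)\log\frac{W(z|x)}{q(z)}=0\qquad\text{for all short }x\in\mathcal S.$$
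Thus every stationary input supported on $\mathcal S$ satisfies
$$E\log q(Z_1^n)=-n\eta\quad(n\le\ell^3),\qquad\text{where }\eta=H(Z_0|X_0).\tag{2.5}$$

2.2. *Factorization at synchronizing words.* A nonempty word $s\in\mathcal S$ is *synchronizing* if $as,sb\in\mathcal S$ implies $asb\in\mathcal S$. A word is *$M$-rich* if it contains $M$ disjoint occurrences of synchronizing words. Every $1$-rich word of $\mathcal S$ is itself synchronizing.

LEMMA 2.2. *For every $N$ there is an $M$ such that*
$$q(avb)\,q(v)-q(av)\,q(vb)=\tilde O(\varepsilon^N)\tag{2.6}$$
*for all short words $avb$, marked letters allowed, in which $v$ is $M$-rich.*

PROOF. Say that $\Psi$ *splits* if for every $N$ there is an $M\ge1$ such that
$$\Psi(avb)+\Psi(v)-\Psi(av)-\Psi(vb)=\tilde O(\varepsilon^N)$$
for all short $avb\in\mathcal S$ with $v$ $M$-rich.

*Step 1: if $\Psi$ splits and $\|\Psi\|\le1$, then the lemma holds for $q_\Psi$.* Let $M'$ correspond to $N$ in the definition of splitting. Take $M=NM'$, and write $v=v_1\cdots v_N$ with each $v_i$ $M'$-rich.

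Expand each product in (2.6) as a sum over pairs of input words. Call a pair *matched* if, for some $i$, both words agree with $v_i$ on its block. An unmatched pair has at least $N$ disagreements in total, so unmatched pairs contribute $\tilde O(\varepsilon^N)$ by (2.1). For a matched pair, take the first such $i$ and exchange the tails:
$$(\alpha v_i\beta,\ \alpha'v_i\beta')\longmapsto(\alpha v_i\beta',\ \alpha'v_i\beta).$$
Since $v_i$ is synchronizing, this is a bijection between the matched pairs of the two products. It preserves the product of the channel probabilities. Since $\Psi$ splits, it changes the product of the weights $e^\Psi$ by a factor $1+\tilde O(\varepsilon^N)$. This proves (2.6) for $q_\Psi$.

*Step 2: under the same assumptions, $T\Psi$ splits.* The difference $T\Psi(x)-\Psi(x)$ is a sum of single-letter terms minus $\sum_zW(z|x)\log q_\Psi(z)$. Let $AVB$ be the random output for the input $avb$. We must bound the expectation of
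$$\log\frac{q_\Psi(AVB)\,q_\Psi(V)}{q_\Psi(AV)\,q_\Psi(VB)}.$$
This quantity is always $\tilde O(1)$. With probability $1-\tilde O(\varepsilon^N)$ there are fewer than $N$ errors. In that case $V$ is $(M-N)$-rich, and the four values of $q_\Psi$ are at least $\varepsilon^{DN}$ by (2.2). For $M$ large, Step 1 with $(2D+1)N$ in place of $N$ shows that the logarithm is then $\tilde O(\varepsilon^N)$.

The zero function splits, so every $T^k0$ splits. By Lemma 2.1, $\Phi$ splits, and Step 1 completes the proof. $\square$

**3. Asymptotics of capacity.** Until Corollary 3.9, $\mathcal S$ is uniformly irreducible. We abbreviate $C=C(\mathcal S,\varepsilon)$ and $C_k=C_k(\mathcal S,\varepsilon)$. A word is *$v$-free* if it does not contain $v$. The following facts are essentially standard and are proved in the Appendix.

LEMMA 3.1.

(a) *There is a constant $K_0$ such that $kC\le C_k\le kC+K_0$ for all $k$ and $\varepsilon$. In particular, $\lambda^k\le|\mathcal S_k|\le e^{K_0}\lambda^k$.*

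(b) *$\mathcal S$ contains a synchronizing word, and hence $M$-rich words for every $M$.*

(c) *For each nonempty $v\in\mathcal S$ there is a $\theta\in(0,1)$ such that $\mathcal S_k$ has $O(\theta^k\lambda^k)$ $v$-free words.*

Fix $N\ge1$. Let $M\ge2$ be given by Lemma 2.2 for the exponent $(2D+1)N$, and fix an $M$-rich word $v\in\mathcal S$. Put
$$L=\lceil\ell^2\rceil,\qquad n=2NL.$$
Then $\theta^L$ is smaller than every power of $\varepsilon$, and words of length $O(n)$ are short.

Call a word $z$ *likely* if $q(z)\ge\varepsilon^{DN}$. By (2.2), every subword of a short output with fewer than $N$ errors is likely. This remains true if some output letters are replaced by the marked input letters. If $w$ is $M$-rich and $aw$, $wb$ are likely, then Lemma 2.2 gives
$$\log q(awb)+\log q(w)=\log q(aw)+\log q(wb)+\tilde O(\varepsilon^N).\tag{3.1}$$

A *return word* is a word $u$ over $\mathcal Z$ such that $vu$ has exactly two occurrences of $v$, the second being a suffix. Let $\mathcal R$ be the set of return words with $vu\in\mathcal S$. Cutting the words of $\mathcal S$ at the ends of the occurrences of $v$, and using that $v$ is synchronizing, gives
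$$\sum_k|\mathcal S_k|s^k=F_0(s)+\frac{F_1(s)F_2(s)}{1-\Omega(s)},\qquad\Omega(s)=\sum_{u\in\mathcal R}s^{|u|}.\tag{3.2}$$
Here $F_0$ counts the $v$-free words, $F_1$ the initial pieces and $F_2$ the final pieces. By Lemma 3.1(c), the series $F_0,F_1,F_2,\Omega$ converge for $|s|<1/(\theta\lambda)$. The left side of (3.2) has radius of convergence $1/\lambda$, so $\Omega(1/\lambda)=1$.

Define $c=c(\varepsilon)$, and a probability distribution $\pi$ on $\{u\in\mathcal R:|u|\le L\}$, by
$$\pi(u)=\frac{p(vu)}{p(v)}e^{-c|u|},\qquad\sum_{u\in\mathcal R,\,|u|\le L}\pi(u)=1.\tag{3.3}$$
We will show that $c$ has an expansion and that $C=c+\tilde O(\varepsilon^N)$.

LEMMA 3.2. *There is a function $\gamma$, analytic at $(0,0)$, such that $\gamma(0,0)=\log\lambda$ and $c=\gamma(\varepsilon,\varepsilon\ell)+\tilde O(\varepsilon^N)$.*

PROOF. The family $p(vu)/p(v)$ is regular with constant terms $1$. Let $\omega_u(\varepsilon,t)$ be its polynomials of degree less than $N$. Their coefficients grow polynomially in $|u|$, so
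$$F(c',\varepsilon,t)=\sum_{u\in\mathcal R}\omega_u(\varepsilon,t)e^{-c'|u|}$$
is analytic near $(\log\lambda,0,0)$. At that point $F=1$ and $\partial F/\partial c'<0$. The implicit function theorem gives an analytic solution $c'=\gamma(\varepsilon,t)$ of $F=1$.

If $c$ is replaced by $\gamma(\varepsilon,\varepsilon\ell)$, the sum in (3.3) equals $1+\tilde O(\varepsilon^N)$, because the terms of $F$ with $|u|>L$ are negligible. The logarithm of that sum has derivative at most $-1$ with respect to $c$. The lemma follows. $\square$

In particular, $e^{ck}=\lambda^k(1+\tilde O(\varepsilon))$ for $k\le\ell^3$.

3.1. *The lower bound.* For a stationary input $X$ supported on $\mathcal S$, let
$$\Delta_m(X)=E\log p(X_{-m}^0)-E\log p(X_{-m}^{-1}).$$

LEMMA 3.3. *If $m\le n$ and $X_1^m$ is almost surely $NM$-rich, then*
$$I(X;Z)\ge H(X)+\Delta_m(X)-\tilde O(\varepsilon^N),$$
*uniformly in $X$ and $m$.*

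PROOF. Let $\Gamma(i,j)=E\log q(\hat X_{1-i}^0Z_1^j)$. The numbers
$$\frac{W(Z_1|x)\,q(\hat X_{1-m}^0\,\hat x\,Z_2^{m+1})}{q(\hat X_{1-m}^0Z_1^{m+1})},\qquad x\in\mathcal X,$$
sum to $1$. By the chain rule and the nonnegativity of relative entropy,
$$H(X)-I(X;Z)\le H(X_1|X_{1-m}^0,Z_1^{m+1})\le\eta+\Gamma(m,m+1)-\Gamma(m+1,m).$$
Outside an event of probability $\tilde O(\varepsilon^N)$ there are fewer than $N$ errors in positions $1,\dots,m+1$, and then $Z_1^m$ is $M$-rich. On the exceptional event all the logarithms are $\tilde O(1)$. Apply (3.1), first with $w=Z_1^m$ and then with $w=\hat X_{1-m}^0$. Using (2.5), we get
$$\begin{aligned}\Gamma(m,m+1)-\Gamma(m,m)&=\Gamma(0,m+1)-\Gamma(0,m)+\tilde O(\varepsilon^N)=-\eta+\tilde O(\varepsilon^N),\\ \Gamma(m+1,m)-\Gamma(m,m)&=\Gamma(m+1,0)-\Gamma(m,0)+\tilde O(\varepsilon^N)=\Delta_m(X)+\tilde O(\varepsilon^N).\end{aligned}$$
Subtracting the second line from the first proves the lemma. $\square$

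Let $X^*$ be the stationary process obtained by concatenating independent return words with law $\pi$. It is supported on $\mathcal S$, and its occurrences of $v$ end exactly where the return words end.

LEMMA 3.4. *We have $H(X^*)+\Delta_n(X^*)=c+\tilde O(\varepsilon^N)$, and $C\ge c-\tilde O(\varepsilon^N)$.*

PROOF. Let $\rho=E_\pi[\log(p(vu)/p(v))]/E_\pi|u|$. The process $X^*$ determines its parsing, so $H(X^*)=H(\pi)/E_\pi|u|=c-\rho$.

Let $\sigma$ be the starting position of the last occurrence of $v$ that ends before time $0$. By (3.1) for marked words, with $X=X^*$,
$$\log\frac{p(X_{-n}^0)}{p(X_{-n}^{-1})}=\log\frac{p(X_\sigma^0)}{p(X_\sigma^{-1})}+\tilde O(\varepsilon^N).$$
Summed over the positions of a return word $u$, the logarithm on the right telescopes to $\log(p(vu)/p(v))$. Its expectation is therefore $\rho$, which proves the first statement.

Every window of $X^*$ of length $2L$ contains $v$. So Lemma 3.3 applies with $m=n$, and $C\ge I(X^*;Z^*)$ gives the second statement. $\square$

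3.2. *The upper bound.* We first show that an optimal input rarely avoids $v$ for long.

LEMMA 3.5. *There is a stationary input $X$ supported on $\mathcal S$ such that $C\le H(Z)-\eta$ and $P(X_1^L\text{ is }v\text{-free})=O(\theta^L)$.*

PROOF. Take an input achieving $C_k$ and a window of length $L$, with $i$ positions before it and $j$ after it. Let $\mathcal B$ be the set of $v$-free words of $\mathcal S_L$, and let $\delta$ be the probability that the window lies in $\mathcal B$. Revealing whether this event occurs costs at most $\delta\log(e/\delta)$, so
$$C_k\le\delta\log(e/\delta)+\delta\,(C_i+\log|\mathcal B|+C_j)+(1-\delta)C_k.$$
By Lemma 3.1(a), $\delta\le e^{1+2K_0}|\mathcal B|e^{-LC}$. By Lemmas 3.1(c), 3.2 and 3.4, this is $O(\theta^L)$, uniformly in $k$ and $i$.

Average the window distributions of this input over all positions, and let $k\to\infty$ along a subsequence. The limit is a stationary input satisfying the same bound. For fixed $m$,
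$$C_k\le\sum_{i>m}\bigl[H(Z_i|Z_{i-m}^{i-1})-H(Z_i|X_i)\bigr]+O(m),$$
and the summand is a continuous concave function of the law of $X_{i-m}^i$. So the limit process satisfies $C\le H(Z_0|Z_{-m}^{-1})-\eta$. Now let $m\to\infty$. $\square$

Let $\mathcal R'$ be the set of return words $u$ over $\mathcal Z$ with $|u|\le n$ and $vu$ likely. Put
$$\pi'(u)=\frac{q(vu)}{q(v)}e^{-c|u|},\qquad u\in\mathcal R'.$$

LEMMA 3.6. *We have $\sum_{u\in\mathcal R'}\pi'(u)\le1+\tilde O(\varepsilon^N)$.*

PROOF. For $k\le\ell^3$, let
$$\zeta_k=e^{-ck}\sum_{x\in\mathcal S_k}p(x)=e^{-ck}\sum_{z\in\mathcal Z^k}q(z).$$
Then $1/2\le\zeta_k\le2e^{K_0}$, and so $\sum\pi'(u)=O(n)$. We derive a recurrence from each expression for $\zeta_k$, in the range $3n\le k\le5n$.

Consider the operation $(u,avb)\mapsto avub$, which inserts a return word after the first occurrence of $v$. It is injective. Three applications of Lemma 2.2, together with $q(v)\ge1/2$, give
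$$q(avub)=q(avb)\frac{q(vu)}{q(v)}+\tilde O(\varepsilon^{(2D+1)N}).\tag{3.4}$$
The same identity holds for $p$, by marking all letters.

First restrict to $u\in\mathcal R$ with $|u|\le L$ and to $avb\in\mathcal S_{k-|u|}$. The image lies in $\mathcal S_k$ and contains every word of $\mathcal S_k$ with no $v$-free subword of length $L$. By Lemma 3.1, the words that do have such a subword form a fraction $O(n\theta^L)$ of $\mathcal S_j$, for each $j\le5n$. Hence
$$\zeta_k=\sum_u\pi(u)\zeta_{k-|u|}+\tilde O(\varepsilon^N).\tag{3.5}$$

Next restrict to $u\in\mathcal R'$ and to likely words $avb\in\mathcal Z^{k-|u|}$. The error in (3.4) is then a relative error $\tilde O(\varepsilon^N)$. The likely words containing $v$ carry all but $\tilde O(\varepsilon^N)$ of $\zeta_{k-|u|}$. Indeed, all but a fraction $O(n\theta^L)$ of the inputs contain $N$ disjoint occurrences of $v$, and their outputs with fewer than $N$ errors are likely and contain $v$. Hence
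$$\zeta_k\ge\sum_{u\in\mathcal R'}\pi'(u)\zeta_{k-|u|}-\tilde O(\varepsilon^N).\tag{3.6}$$

Finally, put $J_k=\sum_{0\le i<L}\pi(|u|>i)\,\zeta_{k-i}$, so that $J_k\ge1/2$. By (3.5),
$$J_k-J_{k-1}=\zeta_k-\sum_u\pi(u)\zeta_{k-|u|}=\tilde O(\varepsilon^N).$$
Thus $J_k=J_{5n}+\tilde O(\varepsilon^N)$ for $4n\le k\le5n$. Summing (3.6) at $k=5n-i$ with the weights $\pi(|u|>i)$ gives $J_{5n}\ge J_{5n}\sum\pi'(u)-\tilde O(\varepsilon^N)$. $\square$

LEMMA 3.7. *We have $C\le c+\tilde O(\varepsilon^N)$.*

PROOF. Let $X$ be the input of Lemma 3.5. Form a dictionary in which each $u\in\mathcal R'$ is a phrase of weight $\pi'(u)/\Sigma$ and each letter of $\mathcal Z$ is a further phrase of weight $\varepsilon^N/\Sigma$. By Lemma 3.6 we can choose $\Sigma=1+\tilde O(\varepsilon^N)$ so that the weights sum to at most $1$.

Parse $z\in\mathcal Z^k$ as follows. A segment between the ends of two consecutive occurrences of $v$ is one phrase if it belongs to $\mathcal R'$. Every other position is a single-letter phrase. Let $Q(z)$ be the product of the phrase weights. The total weight of all phrase sequences with $k$ letters is at most $1$, so $\sum_zQ(z)\le1$. Therefore
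$$H(Z_1^k)\le-E\log Q(Z_1^k)=\sum_{i=1}^kE\xi_i+k\,\tilde O(\varepsilon^N).$$
Here $\xi_i=N\ell$ if position $i$ is a single-letter phrase. Otherwise
$$\xi_i=c-\log q(Z_\sigma^i)+\log q(Z_\sigma^{i-1}),$$
where $\sigma$ is the start of the occurrence of $v$ just before the phrase. In both cases $\xi_i=\tilde O(1)$.

Let $n<i\le k-n$, and divide $[i-NL,i+NL-1]$ into $2N$ blocks of length $L$. With probability $1-\tilde O(\varepsilon^N)$, the input contains $v$ in every block and there are fewer than $N$ errors in $[i-n,i+n]$. On this event the output contains $v$ in one of the first $N$ blocks and in one of the last $N$. So $i$ lies in a phrase from $\mathcal R'$, and (3.1) gives
$$\xi_i=c-\log q(Z_{i-n}^i)+\log q(Z_{i-n}^{i-1})+\tilde O(\varepsilon^N).$$
By (2.5), $E\xi_i=c+\eta+\tilde O(\varepsilon^N)$. Letting $k\to\infty$ gives $H(Z)-\eta\le c+\tilde O(\varepsilon^N)$. $\square$

3.3. *The expansion.*

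THEOREM 3.8. *Let $\mathcal S$ be a uniformly irreducible constraint, and let $W_\varepsilon$ be a channel as in Section 1. There are real numbers $c_{jk}$, $0\le k\le j$, with $c_{00}=\log\lambda$, such that for every $N\ge0$, as $\varepsilon\to0$,*
$$C(\mathcal S,\varepsilon)=\sum_{j=0}^N\sum_{k=0}^jc_{jk}\,\varepsilon^j\log^k(1/\varepsilon)+O\bigl(\varepsilon^{N+1}\log^{N+1}(1/\varepsilon)\bigr).\tag{3.7}$$

PROOF. Lemmas 3.2, 3.4 and 3.7, with $N+2$ in place of $N$, give $C=\gamma(\varepsilon,\varepsilon\ell)+\tilde O(\varepsilon^{N+2})$. Expanding $\gamma$ in its Taylor series gives (3.7). The coefficients of such an expansion are unique, so they do not depend on $N$. $\square$

COROLLARY 3.9. *An expansion (3.7) holds for every sofic constraint, irreducible or not.*

PROOF. Take a graph presenting $\mathcal S$. Let $\mathcal S^{(1)},\dots,\mathcal S^{(r)}$ be the constraints presented by those strongly connected components that contain an edge. They are uniformly irreducible.

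Choose a path for each word of $\mathcal S_k$. The components it visits, and the times at which it changes component, can be specified in $k^{O(1)}$ ways. Revealing them and applying Lemma 3.1(a) to each segment gives
$$C_k(\mathcal S,\varepsilon)\le k\max_iC(\mathcal S^{(i)},\varepsilon)+O(\log k).$$
Hence $C(\mathcal S,\varepsilon)=\max_iC(\mathcal S^{(i)},\varepsilon)$. Two expansions of the form (3.7) either coincide or are ordered, for small $\varepsilon$, by their first differing term. The maximum therefore has the largest of the $r$ expansions. $\square$

COROLLARY 3.10. *Let $\mathcal S$ be an irreducible finite type constraint. For every $N$ there is an $m$ such that, for all small $\varepsilon$, some $m$th order Markov input achieves $C(\mathcal S,\varepsilon)$ up to $\tilde O(\varepsilon^N)$.*

PROOF. Choose $\hat m\ge1$ such that the forbidden words have length at most $\hat m+1$. Every word of $\mathcal S_{\hat m}$ is synchronizing, so every word of $\mathcal S_m$ is $NM$-rich for $m=NM\hat m$. Let $X'$ be the $m$th order Markov chain with the same $(m+1)$-dimensional marginals as $X^*$. It is supported on $\mathcal S$, and $H(X')\ge H(X^*)$. By (3.1), $\Delta_m(X')=\Delta_m(X^*)=\Delta_n(X^*)+\tilde O(\varepsilon^N)$. Now apply Lemmas 3.3, 3.4 and 3.7. $\square$

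REMARK 3.11. The proof gives a procedure for finding the coefficients: iterate $T$ finitely many times and solve the scalar equation $F=1$ of Lemma 3.2. For the erasure channel, $o(z)=o(z|x)$ in (2.4), so the variable $t$ never appears. In that case (3.7) is a pure power series, which extends the capacity formula of [12] to all orders.

**4. The binary symmetric channel.** From now on $W_\varepsilon$ is the BSC, and $H(\varepsilon)$ is the binary entropy function.

4.1. *The highest powers of the logarithm.* For $x\in\mathcal S$, let $\phi(x)$ be the number of words of $\mathcal S$ at Hamming distance $1$ from $x$. Define
$$\Pi(t)=\limsup_{k\to\infty}\frac1k\log\sum_{x\in\mathcal S_k}e^{-t\phi(x)}.$$

PROPOSITION 4.1. *If $\mathcal S$ is uniformly irreducible, then $\Pi$ is analytic at $0$, and $\sum_jc_{jj}t^j=\Pi(t)$ near $0$.*

PROOF. Take $N\ge2$ and set the first variable equal to $0$ in the polynomials of Section 2.1. By (2.4), the only terms of $T\Phi(x)$ that survive come from words $z\in\mathcal S$ with $d(x,z)=1$, and each contributes $-t$. So $\gamma(0,t)$ agrees, up to $O(t^N)$, with the analytic solution $c'(t)$ of
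$$\sum_{u\in\mathcal R}e^{-t(\phi(vu)-\phi(v))-c'|u|}=1.$$

Write $v=v_1v_2$ with both factors synchronizing, and let $avb\in\mathcal S$. A flip in $av_1$ is allowed in $avb$ exactly when it is allowed in $av$. A flip in $v_1$ is allowed in $vb$ exactly when it is allowed in $v$. The symmetric statements hold on the right, so
$$\phi(avb)=\phi(av)+\phi(vb)-\phi(v).$$
Hence (3.2) holds with the weights $e^{-t\phi}$. Since $0\le\phi(x)\le|x|$, its four series still converge beyond $1/\lambda$ for small $t$. Comparing radii of convergence gives $c'(t)=\Pi(t)$. As $N$ is arbitrary, the proposition follows. $\square$

EXAMPLE 4.2. For the $(1,\infty)$-RLL constraint, each block $0^j1$, $j\ge1$, contributes $\max(j-1,1)$ to $\phi$, up to a bounded total error from the ends of the word. With $y=e^{-t}$, it follows that $e^{\Pi(t)}$ is the root near the golden mean of
$$z^3-yz^2-yz+y^2-y=0.$$
Implicit differentiation gives $c_{11}=-(1-1/\sqrt5)$, in agreement with [6], and
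$$c_{22}=\frac{12\sqrt5-25}{25}\approx0.0733.$$
It was shown in [6] that the error in (1.1) has exact order $\varepsilon^2\log^2\varepsilon$ for this constraint. The value of $c_{22}$ is its exact constant.

4.2. *A divergent expansion.* Although $\sum_jc_{jj}t^j$ converges, the full series need not. Fix an integer $K$. Consider sequences of blocks $(u_i,\mathbf a_i,\mathbf b_i)\in\{0,1\}\times\{0,1\}^K\times\{0,1\}^K$ subject to the checks
$$\text{parity of }\mathbf a_i=u_i,\qquad\text{parity of }\mathbf b_i=u_i\oplus u_{i+1}.\tag{4.1}$$
Write each block as $110$ followed by its $2K+1$ bits, with a $0$ inserted after each bit. Let $\mathcal S^K$ be the set of subwords of the resulting binary sequences.

A written block has length $4K+5$, and $11$ occurs only at its start. The checks involve only adjacent blocks, so $\mathcal S^K$ is of finite type. It is irreducible because the $u_i$ are arbitrary.

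Let $\mathcal C_n$ be the linear code formed by $u_1^n,\mathbf a_1^n,\mathbf b_0^n$ subject to (4.1), with $u_0=u_{n+1}=0$. It has length $n'=(2K+1)n+K$ and $2n+1$ independent checks. Let $e_i$ be the noise on $u_i$, with $e_0=e_{n+1}=0$. Let $f_i$ and $f_i'$ be the parities of the noise on $\mathbf a_i$ and $\mathbf b_i$. The syndrome $Y$ of the noise consists of
$$e_i\oplus f_i\quad(1\le i\le n),\qquad e_i\oplus e_{i+1}\oplus f'_i\quad(0\le i\le n).\tag{4.2}$$
Put $H_n=H(Y)$.

LEMMA 4.3. *The limit $h(\varepsilon)=\lim H_n/n$ exists, and*
$$(4K+5)\,C(\mathcal S^K,\varepsilon)=(2K-1)\log2-(2K+1)H(\varepsilon)+h(\varepsilon).\tag{4.3}$$
*For each fixed $n$, $h(\varepsilon)=H_{n+1}-H_n+O(\varepsilon^{(n+1)/2}\ell)$.*

PROOF. Given $Y$, the vector $e$ determines $f$ and $f'$. So $H_n=H(e,f,f')-H(e|Y)$, and the first term is affine in $n$.

Now let $e_i,f_i,f_i'$ be independent noise variables for all $i\in\mathbb Z$. Let $Y_n$ be the variables (4.2) formed from them, without setting $e_0$ and $e_{n+1}$ to zero. The term $H(e|Y)$ above equals $H(e_1^n|Y_n,e_0,e_{n+1})$. By the chain rule and stationarity, this is $\sum_{r=1}^n\chi_r$, where
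$$\chi_r=H(e_1|Y_r,e_0,e_{r+1}).$$
For $s\ge r$ we have $\chi_r=H(e_1|Y_s,e_0,e_{r+1}^{s+1})\le\chi_s\le H(e_1|Y_r,e_0)$. Hence $\chi_r$ increases to a limit $\chi_\infty$, the limit $h$ exists, and
$$0\le\chi_\infty-\chi_r\le I(e_1;e_{r+1}|Y_r,e_0).$$

Given $(Y_r,e_0)$, the sequence $e_1^{r+1}$ is a Markov chain. Take two conditionally independent copies of it. If they differ at all of $1,\dots,r$, then one of them has at least $r/2$ ones. This has probability $O(\varepsilon^{r/2})$. Otherwise we may exchange their tails after the first agreement without changing their joint law. So the conditional law of $(e_1,e_{r+1})$ is, on average, within $O(\varepsilon^{r/2})$ of a product law in total variation. By continuity of entropy and Jensen's inequality, the mutual information above is $O(\varepsilon^{r/2}\ell)$. Taking $r=n+1$ proves the last statement.

By symmetry and concavity, the uniform input is optimal on any coset of $\mathcal C_n$. It achieves $\log|\mathcal C_n|+H_n-n'H(\varepsilon)$. Every codeword embeds in a word of $\mathcal S^K$ consisting of $n+2$ blocks. Conversely, once the block phase and $O(K)$ boundary bits of a word of $\mathcal S^K$ are revealed, its remaining variable bits lie in a coset of such a code. This gives (4.3). $\square$

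Let $\tau=\varepsilon/(1-\varepsilon)$. Then $P(Y=y)=A_y(\tau)/(1+\tau)^{n'}$, where $A_y$ is the weight enumerator of the coset with syndrome $y$. All codewords have even weight by (4.1). Thus
$$A_y(\tau)=\tau^{k(y)}B_y(\tau^2),\qquad B_y(x)=b_0+b_1x+b_2x^2+\cdots,$$
where $k(y)$ is the minimum weight in the coset and $b_0\ge1$. Put
$$G_n(\tau)=\sum_yA_y(\tau)\log B_y(\tau^2),$$
and write $[\tau^N]$ for the coefficient of $\tau^N$.

LEMMA 4.4. *Fix $K$ larger than a suitable absolute constant. Let $N=4r-2$ and*
$$V_N=[\tau^N]\bigl(G_{2N+1}-(1+\tau)^{2K+1}G_{2N}\bigr).$$
*Then $|V_N|\ge K^{2r^2}/(4r^2)$ for all large $r$.*

PROOF. Let $n$ be $2N$ or $2N+1$. The letter $R$ denotes absolute constants, while implied constants may depend on $K$. There are at most $e^{20r}$ syndromes. Also, $\binom{n'}w\le K^we^{n'/K}$ gives
$$b_s\le K^{k+2s}e^{20r},\qquad k=k(y).\tag{4.4}$$

The number $V_N$ is a linear combination, with coefficients $O(1)$, of the numbers $\beta=[x^j]B_y\log B_y$ for which $k+2j=N-i$ and $0\le i\le2K+1$. For these,
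$$(k+2)j=2r^2-2(j-r)^2-ij.\tag{4.5}$$
If $\Lambda\ge(b_s/b_0)^{1/s}$ for all $s\ge1$, then Cauchy's estimate on $|x|=1/(4\Lambda)$ gives
$$|\beta|\le2b_0(1+\log b_0)(4\Lambda)^j.\tag{4.6}$$

*Step 1: the range of $j$.* By (4.4) we may always take $\Lambda=K^{k+2}e^{20r}$. Since $j\le2r$, the terms with $|j-r|\ge r/4$ total at most $K^{2r^2-r^2/8}e^{40r^2+O(r)}$. For $K$ large this is $O(K^{2r^2-r})$.

From now on let $|j-r|<r/4$. Then $r\le k\le4j$ for large $r$, and (4.4) gives
$$(b_s/b_0)^{1/s}\le K^{2k/3}\qquad(s\ge2).\tag{4.7}$$

*Step 2: a bound on $b_1/b_0$.* Given $y$, each $e\in\{0,1\}^n$ determines $f$ and $f'$. Call $|e|+|f|+|f'|$ its *cost*, where $|\cdot|$ is the Hamming weight. The even and odd words of length $K$ have weight enumerators $1+\binom K2\tau^2+\cdots$ and $K\tau+\binom K3\tau^3+\cdots$. Therefore
$$b_0=\sum_{\mathrm{cost}(e)=k}K^{k-|e|},\qquad b_1\le\sum_{\mathrm{cost}(e')=k+2}K^{k+2-|e'|}+(2n+1)K^2b_0.$$
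Among the vectors of cost $k$, choose $e^*$ of least weight $m$. Then $m\le k$ and $b_0\le2^nK^{k-m}$.

Let $e'$ have cost $k+2$, and split the support of $e'\oplus e^*$ into maximal intervals. Flipping any one of them in $e^*$ changes the cost by a nonnegative even amount, and these changes add. So exactly one interval $J$ changes the cost. The vector $e=e'\oplus1_J$ has cost $k$ and agrees with $e^*$ on $J$, which gives $|e|-|e'|=m-d(e^*,1_J)$. Since $(e,J)$ determines $e'$,
$$\frac{b_1}{b_0}\le K^{m+2}\sum_JK^{-d(e^*,1_J)}+(2n+1)K^2,$$
where the sum runs over all intervals in $[1,n]$.

The intervals at distance at least $m/2$ from $e^*$ contribute at most $n^2K^{m/2+2}$. Any two intervals at distance $\delta<m/2$ from $e^*$ intersect, and their corresponding endpoints differ by at most $2\delta$. So there are at most $(4\delta+1)^2$ of them. Hence
$$b_1/b_0\le RK^{m+2-\iota}+K^{2k/3},\tag{4.8}$$
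where $\iota=0$ if $e^*$ is the indicator of an interval, and $\iota=1$ otherwise.

*Step 3: the negligible terms.* Call $y$ *extremal* if $m=k$ and $\iota=0$. By (4.7) and (4.8), we may apply (4.6) as follows.

- If $y$ is not extremal and $m\ge k-4$, take $\Lambda=RK^{k+1}$. Here $b_0\le2^nK^4$.
- If $m\le k-5$, take $\Lambda=RK^{k-3}$. Here $b_0\le2^nK^{4j}$.
- If $y$ is extremal and $i\ge1$, take $\Lambda=RK^{k+2}$. Here $b_0\le2^n$.

In each case (4.5) gives $|\beta|=O(rR^rK^{2r^2-j})$. Since $j>3r/4$, all these terms together contribute $O(K^{2r^2-r/2})$ for $K$ large.

*Step 4: the extremal terms with $i=0$.* An extremal $y$ is the syndrome of $e=1_J$, $f=f'=0$, for an interval $J$ of length $k$. Conversely, take such a syndrome. The vector $1_J\oplus w$ has cost
$$k+2\,|\operatorname{supp}w\setminus J|+\#\{l:w_l\ne w_{l+1}\},$$
where $w_0=w_{n+1}=0$. So $1_J$ is the only vector of cost $k$, and the cost is $k+2$ exactly when $w$ is the indicator of a subinterval of $J$. There are thus $n-k+1$ extremal syndromes with minimum weight $k$. Each has $b_0=1$ and
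$$b_1=\sum_{l=1}^k(k-l+1)K^{l+2}+(2n+1)\binom K2=\kappa K^{k+2}\bigl(1+O(K^{-k/2})\bigr),$$
where $\kappa=(1-1/K)^{-2}$.

Put $\xi=b_1x$. By (4.7), $B_y=1+\xi+O(K^{-2k/3})$ for $|\xi|\le1$. On the circle $|\xi|=1-1/j$ we therefore have
$$B_y\log B_y=(1+\xi)\log(1+\xi)+O(K^{-2k/3}\log j).$$
Cauchy's estimate on this circle gives
$$\beta=\frac{(-1)^j}{j(j-1)}\,\kappa^jK^{(k+2)j}\bigl(1+O(K^{-r/3})\bigr).$$
For each $k$, the sum $G_{2N+1}$ has one more extremal syndrome than $G_{2N}$. Consequently
$$V_N=\sum_{|j-r|<r/4}\frac{(-1)^j\kappa^jK^{2r^2-2(j-r)^2}}{j(j-1)}\bigl(1+O(rK^{-r/3})\bigr)+O(K^{2r^2-r/2}).$$
In absolute value, the term $j=r\pm l$ is at most $3\kappa^lK^{-2l^2}$ times the term $j=r$. For $K$ large the term $j=r$ dominates, and the lemma follows. $\square$

THEOREM 4.5. *For every sufficiently large $K$, the expansion (3.7) of the BSC capacity with the irreducible finite type constraint $\mathcal S^K$ has $c_{jk}=0$ for $k\ge2$, $|c_{j1}|\le e^{O(j)}$ and*
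$$\limsup_{j\to\infty}\frac{\log|c_{j0}|}{j^2}\ge\frac{\log K}8.$$
*In particular, the series (1.2) diverges for every $\varepsilon>0$.*

PROOF. We have $H_n=\alpha_n(\tau)+\mu_n(\tau)\log(1/\tau)$, where
$$\alpha_n=n'\log(1+\tau)-\frac{G_n}{(1+\tau)^{n'}},\qquad\mu_n=\frac{\sum_yk(y)A_y(\tau)}{(1+\tau)^{n'}}$$
are analytic at $0$. By Lemma 4.3, $h$ has an asymptotic expansion $\alpha(\tau)+\mu(\tau)\log(1/\tau)$. Through order $N$, the formal series $\alpha$ and $\mu$ agree with $\alpha_{n+1}-\alpha_n$ and $\mu_{n+1}-\mu_n$ for $n=2N$. By (4.3), $c_{jk}=0$ for $k\ge2$.

On $|\tau|=1/2$ we have $|\mu_n|\le n'3^{n'}$, so $[\tau^N]\mu$ is at most $e^{O(N)}$ in absolute value. Passing between the variables $\tau$ and $\varepsilon$ changes the largest coefficient of order at most $N$ by at most a factor $e^{O(N)}$. Hence $|c_{j1}|\le e^{O(j)}$. Moreover, with $n=2N$,
$$V_N=[\tau^N]\,(1+\tau)^{n'+2K+1}\bigl((2K+1)\log(1+\tau)-\alpha(\tau)\bigr).$$
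It follows that $|V_N|\le e^{O(N)}(1+\max_{j\le N}|c_{j0}|)$. Since $2r^2>N^2/8$, Lemma 4.4 gives the stated lower bound. The terms $\varepsilon^j(c_{j0}+c_{j1}\ell)$ are therefore unbounded for every $\varepsilon>0$. $\square$

REMARK 4.6. Theorem 4.5 shows that the capacity need not be an analytic function of $(\varepsilon,\varepsilon\log\varepsilon)$ at the origin, even under the hypotheses of [6]. It does not decide whether (1.2) converges for the RLL constraints. That question remains open, as does the question in [9] of whether Markov inputs can achieve their capacity exactly.

## APPENDIX

We prove Lemma 3.1. Let $g$ be the constant in the definition of uniform irreducibility.

- For (a), the first inequality is subadditivity. For the second, let $U=(U_1,\dots,U_m)$ consist of independent inputs achieving $C_k$. Join them successively across gaps of length at most $g$, and extend the result to a word $X\in\mathcal S_{m(k+g)}$ determined by $U$. Let $G$ be the list of gap lengths. The pair $(Z,G)$ determines the outputs of the blocks $U_i$, so
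$$C_{m(k+g)}\ge I(U;Z)\ge I(U;Z,G)-H(G)\ge mC_k-m\log(g+1).$$
Letting $m\to\infty$ gives $C_k\le(k+g)C+\log(g+1)$. Take $K_0=g\log|\mathcal X|+\log(g+1)$.

- For (b), let $\mathcal G(a,b)=\{w:|w|\le g,\ awb\in\mathcal S\}$. Choose nonempty $a,b\in\mathcal S$ that minimize $|\mathcal G(a,b)|$. Pick $w\in\mathcal G(a,b)$ and put $s=awb$. If $a's,sb'\in\mathcal S$, then $\mathcal G(a'a,bb')\subseteq\mathcal G(a,b)$, and the two sets are equal by minimality. Hence $a'sb'\in\mathcal S$, so $s$ is synchronizing. Joining $M$ copies of $s$ gives an $M$-rich word.

- For (c), let $\nu_k$ be the number of $v$-free words of $\mathcal S_k$, and put $F_0(s)=\sum_k\nu_ks^k$. Given $v$-free words $u_1,\dots,u_m\in\mathcal S$, join $u_1,v,u_2,v,\dots,u_m,v$ across gaps of length at most $g$. The first occurrence of $v$ that starts at or after the start of $u_i$ ends between $1$ and $g+|v|$ places after the end of $u_i$. So each resulting word arises from at most $K_1^m$ tuples, where $K_1=(g+1)^2(g+|v|)$. For $0<s<1/\lambda$,
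$$\bigl(s^{2g+|v|}F_0(s)\bigr)^m\le K_1^m\sum_k|\mathcal S_k|s^k<\infty.$$
Letting $m\to\infty$ gives $F_0(s)\le K_1s^{-2g-|v|}$, and so $F_0(1/\lambda)<\infty$. Hence $\nu_k<\lambda^k$ for some $k\ge1$. Since $\nu_k$ is submultiplicative, (c) follows.
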